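\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}{Question}
\newtheorem*{thmA}{Theorem \ref{analytic}}
\newtheorem*{thmB}{Theorem \ref{sigma12}}
\newtheorem*{thmC}{Theorem \ref{dichotomy}}
\newenvironment{claimproof}{\begin{proof}[Proof of the claim]}{\end{proof}}

\newcommand{\w}{\omega}
\newcommand{\Pw}{\mathcal{P}\omega}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\Fin}{\mathcal{P}_{<\omega}(\omega)}
\newcommand{\bS}{\mathbf{\Sigma}}
\newcommand{\bP}{\mathbf{\Pi}}
\newcommand{\bD}{\mathbf{\Delta}}
\newcommand{\Bor}{\mathbf{B}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
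\newcommand{\F}{\mathcal{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\dist}{dist}

\title{\textbf{The Wadge order on the Scott domain is universal}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which quasi-orders embed in a Borel way into the Wadge order on the Scott domain. For the differences of $\w$ open sets, and for the $\bD^0_2$-sets, they are exactly the analytic quasi-orders. For the $\bS^0_2$-sets, and for the Borel sets, they are exactly the $\bS^1_2$ quasi-orders. We then prove a dichotomy for every class of reductions of bounded Borel rank that contains the continuous functions and is closed under composition. Either the class contains all functions of finite rank and semi-well-orders the Borel sets, or every $\bS^1_2$ quasi-order embeds into the order it induces. This answers a question of Duparc and Vuilleumier, and the Scott domain case of a question of Motto Ros, Schlicht and Selivanov.\\
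\emph{Keywords}: Scott domain, Wadge reducibility, well-quasi-order, complete analytic quasi-order.\\
\emph{Mathematics Subject Classification}: 03E15, 03D55, 06A07, 54H05.
\end{abstract}

\section{Introduction}

Given subsets $A,B$ of a topological space $X$, one writes $A\leq_w B$ when $A=f^{-1}[B]$ for a continuous $f:X\to X$. The relation $\leq_w$ is the \emph{Wadge order} of $X$. By theorems of Wadge and Martin, it semi-well-orders the Borel subsets of a zero-dimensional Polish space \cite{Wadge,Kechris}. On any other Polish space it has infinite antichains \cite{Schlicht}, and on the real line it contains a copy of $\PP(\w)/\mathrm{fin}$ \cite{IST}.

Much of descriptive set theory carries over to de Brecht's quasi-Polish spaces, all of which embed into the \emph{Scott domain} $\Pw$ \cite{deBrecht}. Selivanov proved that the Wadge order of $\Pw$ semi-well-orders the finite Boolean combinations of open sets, but has antichains of size 4 among the $\bD^0_2$-sets \cite{Selivanov}. Becher and Grigorieff found long increasing chains inside the infinite levels of the difference hierarchy \cite{BG}. Duparc and Vuilleumier then embedded the homomorphism order of a certain class of 2-colored posets into the $\bD^0_2$-degrees, and deduced that the class $D_\w(\bS^0_1)$ of differences of $\w$ open sets contains infinite antichains and infinite decreasing chains \cite{DV}.

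We show that the Wadge order of $\Pw$ is as complicated as its definition permits. A quasi-order $R$ on a standard Borel space is \emph{realized} in a class $\Gamma$ of subsets of $\Pw$ if there is a Borel family $(\A_x)$ of sets in $\Gamma$ such that $x\mathrel{R}y\Leftrightarrow\A_x\leq_w\A_y$.

\begin{thmA}
A quasi-order is analytic if and only if it is realized in $D_\w(\bS^0_1)$, if and only if it is realized in $\bD^0_2$.
\end{thmA}

\begin{thmB}
A quasi-order is $\bS^1_2$ if and only if it is realized in $\bS^0_2$, if and only if it is realized in the Borel sets.
\end{thmB}

Together with Selivanov's theorem, these results settle the matter for every level of the difference and Borel hierarchies. The Wadge order is a semi-well-order below $D_\w(\bS^0_1)$, a complete analytic quasi-order from $D_\w(\bS^0_1)$ up to $\bD^0_2$, and a complete $\bS^1_2$ quasi-order from $\bS^0_2$ on. In particular, the homomorphism order of \emph{all} countable 2-colored posets embeds into the $D_\w(\bS^0_1)$-degrees, and so does every poset of size $\aleph_1$.

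One can try to restore good behavior by allowing relations as reductions \cite{Pequignot}, or by replacing the continuous functions with a larger class $\F$. Let $\mathsf{D}_\alpha$ be the class of functions under which preimages of $\bS^0_\alpha$-sets are $\bS^0_\alpha$. Motto Ros, Schlicht and Selivanov proved that $\mathsf{D}_\w$ semi-well-orders the Borel subsets of $\Pw$, and asked whether $\mathsf{D}_3$ yields a well-quasi-order \cite[Section 5]{MSS}. Duparc and Vuilleumier asked which classes between the continuous functions and $\mathsf{D}_\w$ do so \cite[Question 2]{DV}. The answer depends on a single function,
$$\tau:\Pw\to\Pw,\qquad \tau(a)=\{2n\mid n\in a\}\cup\{2n+1\mid n\notin a\}.$$

\begin{thmC}
Let $\alpha<\w_1$, and let $\F$ be a class of $\bS^0_\alpha$-measurable functions $\Pw\to\Pw$ that contains the continuous functions and is closed under composition.
\begin{enumerate}[nolistsep]
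\item If $\tau\in\F$, then $\F$ contains every function of finite rank, and $\leq_\F$ semi-well-orders the Borel sets.
\item If $\tau\notin\F$, then every $\bS^1_2$ quasi-order is realized in the Borel sets ordered by $\leq_\F$.
\end{enumerate}
\end{thmC}

So, among these classes, there is a least one that yields a well-quasi-order, namely the functions of finite rank. No $\mathsf{D}_k$ with $k$ finite yields one.

Several ingredients come from earlier work. Complete analytic quasi-orders were introduced by Louveau and Rosendal \cite{LR}, and our use of finite chains of witnesses adapts an idea from their normal form theorem. Cycles of prime length are a classical source of rigidity for graph homomorphisms \cite{HN}. Digraphs were represented by colored posets in \cite{KL}. Playing the alternations above a point against those below it is the method of \cite{DV}. The fusion argument in Lemma \ref{ladder} is in the spirit of the dichotomies of \cite{Solecki,KST}.

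Section 2 contains notations and upper bounds. In Section 3 we represent quasi-orders by digraphs carrying a family of sets of vertices, and in Section 4 we turn these into subsets of $\Pw$. Theorems \ref{analytic} and \ref{sigma12} follow in Section 5. Sections 6 and 7, which do not depend on Sections 3--5, prove Theorem \ref{dichotomy}. Section 8 lists open questions.

\section{Preliminaries}

\subsection{General notations}

We work in ZFC and identify subsets of $\w$ with their characteristic functions. A \emph{string} is a finite sequence. We write $|s|$ for the length of $s$, $st$ for concatenation, $x\res n$ for the initial segment of length $n$, and $[T]$ for the set of infinite branches of a tree $T$. Throughout, $\pi$ is a fixed injection from $2^{<\w}\times\w^{<\w}$ into the prime numbers.

\subsection{Topological notations}

For a countably infinite set $N$, the \emph{Scott topology} on $\PP(N)$ has as a basis the sets $\OO_F=\{a\mid F\subseteq a\}$ with $F$ finite. We identify $\PP(N)$ with $\Pw$, and a countable product of such spaces with the power set of the disjoint union. A family of sets is closed exactly when a set belongs to it if and only if all its finite subsets do. The continuous functions $\Pw\to\Pw$ are the functions
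$$\hat g(a)=\bigcup_{n}g(a\cap n),\qquad\text{where $g:\Fin\to\Pw$ is $\subseteq$-increasing}.$$
In particular they are increasing. We write $2^\w$ for the power set of $\w$ with the Cantor topology.

As in \cite{Selivanov,deBrecht}, $\bS^0_1$ is the class of open sets, and for $\alpha>1$ the $\bS^0_\alpha$-sets are the countable unions of differences of two sets from $\bigcup_{\beta<\alpha}\bS^0_\beta$. We have $\bS^0_\alpha(\Pw)\subseteq\bS^0_\alpha(2^\w)$, and the two spaces have the same class $\Bor$ of Borel sets. A set is in $D_\w(\bS^0_1)$ if it equals $\bigcup_{n\text{ odd}}(U_n\setminus U_{n-1})$ for an increasing sequence of open sets $U_n$. Such sets are $\bD^0_2$. A function is \emph{$\bS^0_\alpha$-measurable} if preimages of open sets are $\bS^0_\alpha$. It has \emph{finite rank} if this holds for a finite $\alpha$.

\subsection{Order-theoretic notations}

For a class $\F$ of functions, $\A\leq_\F\B$ means that $\A=f^{-1}[\B]$ for some $f\in\F$. This relation \emph{semi-well-orders} $\Bor$ if it is well-founded on $\Bor$ and any two Borel sets satisfy $\A\leq_\F\B$ or $\Pw\setminus\B\leq_\F\A$. It is then a well-quasi-order on $\Bor$.

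\begin{definition}
Let $R$ be a quasi-order on a standard Borel space $X$. A family $(\A_x)_{x\in X}$ of subsets of $\Pw$ is \emph{Borel} if $\{(x,a)\mid a\in\A_x\}$ is Borel. We say that $R$ is \emph{realized in $(\Gamma,\leq_\F)$} if some Borel family of sets in $\Gamma$ satisfies $x\mathrel{R}y\Leftrightarrow\A_x\leq_\F\A_y$ for all $x,y\in X$.
\end{definition}

When realizing an analytic or $\bS^1_2$ quasi-order we may assume that $X=2^\w$: view $X$ as a Borel subset of $2^\w$ and extend $R$ by equality.

\subsection{Upper bounds}

\begin{theorem}[Theorem 3.12 in \cite{Selivanov}]\label{approx}
A set $\A\subseteq\Pw$ is $\bD^0_2$ if and only if every $a\in\Pw$ has a finite subset $F$ such that the interval $\{a'\mid F\subseteq a'\subseteq a\}$ is contained in $\A$ or disjoint from $\A$.
\end{theorem}

We call such an $F$ an \emph{$\A$-approximation} of $a$. The next lemma is a direct consequence, in the line of \cite{Selivanov,DV}, and we claim no novelty for it.

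\begin{lemma}\label{finite}
Let $\A,\B\in\bD^0_2$. Then $\A\leq_w\B$ if and only if there is an increasing $g:\Fin\to\Fin$ such that $F\in\A\Leftrightarrow g(F)\in\B$ for all finite $F$.
\end{lemma}

\begin{proof}
Let $f$ be a continuous reduction. By recursion on the size of $F$, let $g(F)$ be the union of a $\B$-approximation of $f(F)$ and of the sets $g(F')$ for $F'\subsetneq F$. Then $g(F)$ is a finite subset of $f(F)$, and $g(F)\in\B\Leftrightarrow f(F)\in\B$.

Conversely, given $g$ and $a$, for large $n$ the set $a\cap n$ contains an $\A$-approximation of $a$, and $g(a\cap n)$ contains a $\B$-approximation of $\hat g(a)$. Hence $\hat g$ reduces $\A$ to $\B$.
\end{proof}

\begin{corollary}\label{upper}
A quasi-order realized in $(\Bor,\leq_w)$ is $\bS^1_2$. If it is realized in $(\bD^0_2,\leq_w)$, it is analytic.
\end{corollary}

\begin{proof}
The relation $\A_x\leq_w\A_y$ says that there is an increasing $g:\Fin\to\Pw$ such that $a\in\A_x\Leftrightarrow\hat g(a)\in\A_y$ for all $a$. This is $\bS^1_2$. For $\bD^0_2$-sets, Lemma \ref{finite} gives an analytic definition.
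\end{proof}

\section{The class of systems}

\begin{definition}
A \emph{system} is a triple $\G=(V,E,K)$, where $V$ is a countably infinite set of vertices, $E\subseteq V\times V$ is a set of arcs, and $K\subseteq\PP(V)$ contains the singletons and is closed under subsets. A \emph{homomorphism} from $\G$ to $\G'=(V',E',K')$ is a map $\varphi:V\to V'$ such that
$$(u,v)\in E\Rightarrow(\varphi(u),\varphi(v))\in E'\qquad\text{and}\qquad Y\in K\Rightarrow\varphi[Y]\in K'.$$
It is an \emph{embedding} if it is injective and both implications are equivalences.
\end{definition}

The arcs will serve to guess a witness, and the family $K$ will serve to check it.

\begin{proposition}\label{systems}
Let $R$ be a $\bS^1_2$ quasi-order on $2^\w$. There are systems $\G_x=(\w,E_x,K_x)$, for $x\in2^\w$, such that:
\begin{enumerate}[nolistsep]
\item the relations $(u,v)\in E_x$ and $Y\in K_x$ are Borel;
\item each $K_x$ is $\bS^0_2$ in $\Pw$, and is closed if $R$ is analytic;
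\item if $x\mathrel{R}y$, then $\G_x$ embeds into $\G_y$;
\item if there is a homomorphism from $\G_x$ to $\G_y$, then $x\mathrel{R}y$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose trees $S$ on $2\times2\times\w$ and $T$ on $2\times2\times\w\times\w$ such that $x\mathrel{R}y$ holds if and only if some $z\in\w^\w$ satisfies
$$(x,y,z)\in[S]\qquad\text{and}\qquad\forall b\in\w^\w\ (x,y,z,b)\notin[T].$$
Such a $z$ is a \emph{certificate} for $(x,y)$. If $R$ is analytic, take $T=\emptyset$.

A \emph{main vertex of level $n$} of $\G_x$ is a tuple
$$v=(u_0,t_1,u_1,\dots,t_k,u_k;\beta),\qquad k\geq0,\quad u_i\in2^n,\quad t_i,\beta\in\w^n,$$
such that $u_k=x\res n$ and $(u_{i-1},u_i,t_i)\in S$ for $1\leq i\leq k$. Its \emph{label} is $(u_0,\beta)$. It is \emph{alive} if $(u_{i-1},u_i,t_i,\beta)\in T$ for some $1\leq i\leq k$.

There is a \emph{main arc} from $v$ to a main vertex $v'$ of level $n+1$ if $v'$ has the same $k$, and each entry of $v'$ before the semicolon extends the corresponding entry of $v$. Nothing is required of the last entries. Through each main vertex we also draw a directed cycle of length $\pi(u_0,\beta)$, whose other vertices are new. There are no further vertices or arcs.

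A set of main vertices is \emph{admissible} if their last entries are pairwise distinct and pairwise comparable under extension. Let $K_x$ consist of the sets with at most one element and of the admissible sets with finitely many alive elements.

The vertices of $\G_x$ form an infinite subset of a fixed countable set, and this subset depends on $x$ in a Borel way. Enumerating it identifies it with $\w$ and gives item 1. If we require the alive elements to lie in a given finite set, the definition of $K_x$ yields a closed family. So $K_x$ is a countable union of closed sets, and it is closed when $T=\emptyset$. This is item 2.

\begin{claim}
If $x\mathrel{R}y$, then $\G_x$ embeds into $\G_y$.
\end{claim}

\begin{claimproof}
Let $z$ be a certificate for $(x,y)$. For a main vertex $v$ of level $n$, put
$$\varphi(v)=(u_0,t_1,\dots,u_k,z\res n,y\res n;\beta).$$
This map is injective and preserves labels, so it extends to the cycles. It preserves and reflects arcs and admissibility.

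If $v$ is alive, so is $\varphi(v)$. If $\varphi(v)$ is alive and $v$ is not, then $(x\res n,y\res n,z\res n,\beta)\in T$. This happens for only finitely many elements of an admissible set, since otherwise the union $b$ of their last entries would satisfy $(x,y,z,b)\in[T]$. Hence $Y\in K_x\Leftrightarrow\varphi[Y]\in K_y$.
\end{claimproof}

\begin{claim}
If $\varphi:\G_x\to\G_y$ is a homomorphism, then $x\mathrel{R}y$.
\end{claim}

\begin{claimproof}
Main arcs raise the level, so a closed directed walk in $\G_y$ stays on one of the attached cycles, and its length is a multiple of the length of that cycle. These lengths are prime. Hence $\varphi$ maps the cycle through a main vertex into the cycle through a main vertex with the same label.

For $\beta\in\w^n$, consider the main vertex $v_\beta=(x\res n;\beta)$ of $\G_x$. Whenever $|\beta'|=|\beta|+1$, there is an arc from $v_\beta$ to $v_{\beta'}$. Its image joins two different cycles, so it is a main arc. Thus $\varphi(v_\beta)=(c_\beta;\beta)$ is a main vertex with label $(x\res n,\beta)$, and $c_{\beta'}$ extends $c_\beta$ whenever $|\beta'|=|\beta|+1$. It follows that $c_\beta$ depends only on $|\beta|$. The $c_\beta$ are therefore the restrictions of a single tuple $(w_0,z_1,w_1,\dots,z_k,w_k)$ of infinite sequences, with $w_0=x$, $w_k=y$ and $(w_{i-1},w_i,z_i)\in[S]$.

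Suppose that $(w_{i-1},w_i,z_i,b)\in[T]$ for some $i$ and $b$. The set $Y=\{v_{b\res n}\mid n\in\w\}$ is admissible and has no alive element, so $Y\in K_x$. But $\varphi[Y]$ is an infinite set of alive vertices, so $\varphi[Y]\notin K_y$, a contradiction. Hence each $z_i$ is a certificate for $(w_{i-1},w_i)$. Since $R$ is a quasi-order, $x\mathrel{R}y$.
\end{claimproof}

The two claims are items 3 and 4.
\end{proof}

\section{From systems to the Wadge order}

We attach a subset of the Scott domain to each system $\G=(\w,E,K)$. A \emph{site} is either a \emph{hub} $(v,j)$ or a \emph{leaf} $(v,j,n)$, where $v,n\in\w$ and $j<3$. The leaf $(v,j,n)$ is \emph{attached} to the hub $(v,j)$, and $j$ is the \emph{sort} of this hub. Each site $s$ receives two odd numbers $d(s)\leq L(s)$:
$$d(v,j)=2j+1,\quad L(v,j)=9-2j,\qquad d(v,j,n)=1,\quad L(v,j,n)=2n+1.$$
We work in $\PP(N)$, where $N=\{(s,i)\mid s\text{ is a site},\ 1\leq i\leq L(s)\}$. For $a\subseteq N$, let $\supp(a)$ be the set of sites that occur in $a$. If $\supp(a)=\{s\}$, let $\rk(a)$ be the largest $i$ with $(s,i)\in a$. We write $[s,i]=\{(s,1),\dots,(s,i)\}$.

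\begin{definition}
A \emph{face} of $\G$ is a subset of one of the following sets of sites:
\begin{enumerate}[nolistsep,label=(F\arabic*)]
\item $Y\times\{0\}$, for $Y\in K$;
\item $\{(v,0),(v,1)\}$ or $\{(v,0),(v,2)\}$, for $v\in\w$;
\item $\{(u,1),(v,2)\}$, for $(u,v)\in E$;
\item $\{(v,j),(v,j,n)\}$, for a leaf $(v,j,n)$.
\end{enumerate}
For nonempty $a\subseteq N$, put
$$\rho_\G(a)=\begin{cases}
L(s)-\rk(a)+1&\text{if }\supp(a)=\{s\},\\
1&\text{if $\supp(a)$ is a face with at least two elements}\\
&\quad\text{and $i\leq d(s)$ for all }(s,i)\in a,\\
0&\text{otherwise.}
\end{cases}$$
Finally, let $\A_\G=\{a\neq\emptyset\mid\rho_\G(a)\text{ is odd}\}$.
\end{definition}

We record three immediate facts. If $\emptyset\neq a\subseteq a'$, then $\rho_\G(a)\geq\rho_\G(a')$. The support of a member of $\A_\G$ is a face. A set with a single site belongs to $\A_\G$ if and only if its rank is odd.

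\begin{lemma}\label{complexity}
If $K$ is closed, then $\A_\G\in D_\w(\bS^0_1)$. If $K$ is $\bS^0_2$, then $\A_\G\in\bS^0_2$.
\end{lemma}

\begin{proof}
Suppose that $K$ is closed. Then a set of sites is a face as soon as its finite subsets are faces. So every nonempty $a$ has a finite nonempty subset with the same value of $\rho_\G$. Since $\rho_\G$ is decreasing, the sets $U_n=\{a\neq\emptyset\mid\rho_\G(a)\leq n\}$ are open, and $\A_\G=\bigcup_{n\text{ odd}}(U_n\setminus U_{n-1})$.

In general, $\A_\G$ consists of countably many finite sets, together with the sets $\{((v,0),1)\mid v\in Y\}$ for nonempty $Y\in K$. The singleton of a finite set is a difference of two open sets. The second family is the intersection of an open set, a closed set and a continuous preimage of $K$. So $\A_\G$ is $\bS^0_2$ whenever $K$ is.
\end{proof}

\begin{lemma}\label{transfer}
Let $\G$ and $\G'$ be systems on $\w$.
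\begin{enumerate}[nolistsep]
\item If $\G$ embeds into $\G'$, then $\A_\G\leq_w\A_{\G'}$.
\item If $\A_\G\leq_w\A_{\G'}$, then there is a homomorphism from $\G$ to $\G'$.
\end{enumerate}
\end{lemma}

\begin{proof}
An embedding, applied to the first coordinate of each site, gives an injection of the sites that preserves $d$ and $L$, and that preserves and reflects faces. It induces an injection $N\to N$. Taking direct images under this injection is continuous and carries $\rho_\G$ to $\rho_{\G'}$. This proves item 1.

For item 2, let $f$ be a continuous reduction and write $\rho=\rho_{\G'}$. For a site $s$, the sets $f([s,1])\subseteq\dots\subseteq f([s,L(s)])$ lie alternately inside and outside $\A_{\G'}$, and the first and last lie inside. So they are nonempty and $\rho$ strictly decreases along them. Therefore
\begin{equation}\label{height}
\rho\big(f([s,i])\big)\geq L(s)-i+1\qquad\text{for }1\leq i\leq L(s).
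\end{equation}

\begin{claim}
For every hub $s$, the support of $f([s,d(s)])$ is a single hub $\psi(s)$, of the same sort as $s$.
\end{claim}

\begin{claimproof}
Put $a=f([s,d(s)])$, and let $l_n$ be the leaf attached to $s$ with $L(l_n)=2n+1$. Let $n\geq5$. By \eqref{height}, the support of $f([l_n,1])$ is a single site $t_n$ with $L(t_n)\geq2n+1>9$. So $t_n$ is a leaf, attached to some hub $h_n$.

The set $[s,d(s)]\cup[l_n,1]$ belongs to $\A_\G$, so its image $c_n$ belongs to $\A_{\G'}$. The support of $c_n$ is a face that contains $t_n$. Since $a\subseteq c_n$, we get $\supp(a)\subseteq\{t_n,h_n\}$. As $L(t_n)$ tends to infinity, the leaves $t_n$ are not all equal. Hence $\supp(a)=\{s'\}$ for a hub $s'$.

Now $c_5$ is a member of $\A_{\G'}$ with two sites, so $\rk(a)\leq d(s')$. The sets $f([s,1]),\dots,f([s,d(s)])$ have support $\{s'\}$ and ranks of alternating parity, so $\rk(a)\geq d(s)$. Thus $d(s')\geq d(s)$. Moreover, \eqref{height} gives $L(s')-\rk(a)\geq L(s)-d(s)$, so $L(s')\geq L(s)$. Since $d$ increases with the sort and $L$ decreases with it, $s$ and $s'$ have the same sort.
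\end{claimproof}

Let $Z$ be a nonempty face of $\G$ consisting of hubs. Then $\bigcup_{s\in Z}[s,d(s)]$ belongs to $\A_\G$. The support of its image is a face of $\G'$ that contains $\psi[Z]$, so $\psi[Z]$ is a face of $\G'$.

Write $\psi(v,0)=(\varphi(v),0)$. The faces (F2) show that $\psi(v,j)=(\varphi(v),j)$ for all $j$. The faces (F3) then show that $\varphi$ preserves arcs, and the faces (F1) show that it maps members of $K$ to members of $K'$.
\end{proof}

\section{Universality of the Wadge order on the Scott domain}

\begin{theorem}\label{analytic}
For a quasi-order $R$ on a standard Borel space, the following are equivalent:
\begin{enumerate}[nolistsep]
\item $R$ is analytic;
\item $R$ is realized in $(D_\w(\bS^0_1),\leq_w)$;
\item $R$ is realized in $(\bD^0_2,\leq_w)$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{sigma12}
For a quasi-order $R$ on a standard Borel space, the following are equivalent:
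\begin{enumerate}[nolistsep]
\item $R$ is $\bS^1_2$;
\item $R$ is realized in $(\bS^0_2,\leq_w)$;
\item $R$ is realized in $(\Bor,\leq_w)$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of both theorems]
Assume item 1 and take the systems $\G_x$ of Proposition \ref{systems}. The family $(\A_{\G_x})$ is Borel, and it lies in the required class by Lemma \ref{complexity}. By Proposition \ref{systems} and Lemma \ref{transfer}, $x\mathrel{R}y\Leftrightarrow\A_{\G_x}\leq_w\A_{\G_y}$. This gives item 2, which trivially implies item 3. Item 3 implies item 1 by Corollary \ref{upper}.
\end{proof}

Passing to complements gives the same results for the dual classes. The level $D_\w(\bS^0_1)$ cannot be lowered, since the finite levels are semi-well-ordered \cite{Selivanov}. The level $\bS^0_2$ cannot be lowered either, since some $\bS^1_2$ quasi-orders are not analytic.

\begin{corollary}
The following embed into the Wadge order on the $D_\w(\bS^0_1)$-degrees of $\Pw$:
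\begin{enumerate}[nolistsep]
\item $\PP(\w)/\mathrm{fin}$, and every poset of size at most $\aleph_1$;
\item the homomorphism order of all countable 2-colored posets;
\item the Wadge order on all $\bD^0_2$-degrees of $\Pw$.
\end{enumerate}
The Wadge order on all Borel degrees of $\Pw$ embeds into the $\bS^0_2$-degrees.
\end{corollary}

\begin{proof}
Inclusion modulo finite sets and the homomorphism order are analytic, and every poset of size at most $\aleph_1$ embeds into $\PP(\w)/\mathrm{fin}$ \cite{Parovicenko}. For item 3, the condition in Lemma \ref{finite} defines an analytic quasi-order on the subsets of $\Fin$.

For the last assertion, take a $\bP^1_1$ set of codes for the Borel sets, on which membership in the coded set is both $\bS^1_1$ and $\bP^1_1$ \cite[35.5]{Kechris}. Wadge reducibility between codes, extended by equality to the non-codes, is a $\bS^1_2$ quasi-order.
\end{proof}

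\section{Classes of reductions that contain $\tau$}

\begin{proposition}\label{good}
Let $\F$ be closed under composition and contain the continuous functions. Then $\tau\in\F$ if and only if $\F$ contains every function of finite rank. In this case $\leq_\F$ semi-well-orders $\Bor$.
\end{proposition}

\begin{proof}
The function $\tau$ is $\bS^0_2$-measurable, which gives one implication. Conversely, assume that $\tau\in\F$. We show by induction on $k\geq1$ that $g\in\F$ whenever all the sets $A_j=\{a\mid j\in g(a)\}$ belong to $\bS^0_k(2^\w)$.

Every basic open set of $2^\w$ has the form $\tau^{-1}[\OO_F]$. So, for $k=1$, we have $A_j=\tau^{-1}[U_j]$ with $U_j$ Scott open. Then $g$ is $\tau$ followed by the continuous function $a\mapsto\{j\mid a\in U_j\}$.

For the inductive step, write $A_j=\bigcup_i(2^\w\setminus B_{j,i})$ with $B_{j,i}\in\bS^0_k(2^\w)$, and identify $\w\times\w$ with $\w$. Then $g$ is the composition of
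$$a\mapsto\{(j,i)\mid a\in B_{j,i}\}\qquad\text{and}\qquad a\mapsto\{j\mid\exists i\ (j,i)\notin a\}.$$
The first function is in $\F$ by the induction hypothesis, and the second by the case $k=1$.

In particular $\F$ contains all continuous functions $2^\w\to2^\w$. So $\leq_\F$ extends the Wadge order of $2^\w$, which semi-well-orders $\Bor$ \cite[21.14, 21.15]{Kechris}. A quasi-order that extends a well-quasi-order is a well-quasi-order, and the conclusion follows.
\end{proof}

\section{Classes of reductions that omit $\tau$}

The reductions are no longer increasing, so the method of Section 4 is not available. We show that a function which does not produce $\tau$ is still approximately increasing, or approximately decreasing, on the far coordinates of an infinite product. A diagonalization then places the relevant information on such a coordinate.

\subsection{A poset of crowns}

For each prime $m$, the \emph{crown} $C_m$ is the undirected cycle with vertices $(m,i)$, $i\in\mathbb{Z}/4m\mathbb{Z}$. The vertex $(m,i)$ is \emph{lower} if $i$ is even and \emph{upper} if $i$ is odd. For any two consecutive primes $m<m'$, add one upper vertex adjacent to $(m,0)$ and $(m',0)$. The resulting graph $P$ is connected and has infinite diameter. We order it by letting $q<q'$ when $q$ is lower, $q'$ is upper and they are adjacent.

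We write $\leq^+$ for $\leq$ and $\leq^-$ for $\geq$. Sequences of the same length are compared coordinatewise. Given a set $\Pi$ of primes, a vertex is \emph{$\Pi$-marked} if it is $(m,i)$ with $m\in\Pi$ and $i\equiv1$ or $2\pmod 4$.

\begin{lemma}\label{crowns}
Let $\Pi,\Pi'$ be sets of primes, $\eps\in\{+,-\}$, and $g_0,\dots,g_3:P\to P$. Assume that:
\begin{enumerate}[nolistsep]
\item for $i\leq3$, $q$ is $\Pi$-marked if and only if $g_i(q)$ is $\Pi'$-marked;
\item for $i<3$, $q\leq^\eps q'$ implies $g_i(q)\leq g_{i+1}(q')$.
\end{enumerate}
Then $\Pi\subseteq\Pi'$.
\end{lemma}

\begin{proof}
Let $m\in\Pi$ and $q\in C_m$. The vertex $q$ has a neighbor $q'\in C_m$ with the opposite marking. If $q<^\eps q'$, then $g_i(q)<g_{i+1}(q')$ for $i=1,2$, so $g_1(q)$ and $g_2(q)$ are lower. If $q'<^\eps q$, then $g_{i-1}(q')<g_i(q)$ for $i=1,2$, so both are upper. As $g_1(q)\leq g_2(q)$, they are equal in either case. Hence $g=g_1\res C_m=g_2\res C_m$ maps adjacent vertices to adjacent vertices.

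Every vertex of $g[C_m]$ is $\Pi'$-marked or adjacent to a $\Pi'$-marked vertex, so it lies in a crown indexed by a member of $\Pi'$. No edge joins two different crowns. Thus $g[C_m]\subseteq C_{m'}$ for one $m'\in\Pi'$.

The steps of the closed walk $g(m,0),g(m,1),\dots$ alternately change and keep the marking, so the walk never backtracks. Therefore $4m'$ divides $4m$, and $m=m'\in\Pi'$.
\end{proof}

\subsection{Ladders}

Let $Y=P^\w$. Unless stated otherwise, $P$ is discrete, so that $Y$ is Polish. From now on, strings are elements of $P^{<\w}$. A string \emph{forces} a Borel set $B\subseteq Y$ if $B$ is comeager among the extensions of that string. A set of strings is \emph{dense open} if it is closed under extension and every string has an extension in it. A sequence \emph{meets} this set if one of its initial segments belongs to it. We write $s*\xi$ for the sequence obtained from $\xi$ by overwriting its first $|s|$ entries with $s$.

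We use the following copy of the Scott domain:
$$\PP(M)=(\Pw)^\w\times\Pw\times\PP(P)^\w,\qquad M=(\w\times\w)\sqcup\w\sqcup(\w\times P).$$

\begin{definition}
A \emph{table} is a family $H=(H_j)_{j\in M\cup\{\star\}}$ of Borel subsets of $Y$, where $\star\notin M$. We write $s\Vdash j$ if $s$ forces $H_j$, and $s\Vdash\neg j$ if $s$ forces $Y\setminus H_j$.

For strings $s,s'$ of the same length, $s\ll^\eps s'$ means that there are no $j\in M$ and strings $t\leq^\eps t'$ such that $st\Vdash j$ and $s't'\Vdash\neg j$.

A \emph{ladder} for $H$ consists of a sign $\eps$ and strings $s_0\ll^\eps s_1\ll^\eps s_2\ll^\eps s_3$ such that either $s_i\Vdash\star$ for all $i$, or $s_i\Vdash\neg\star$ for all $i$. Its \emph{length} is the common length of these strings.
\end{definition}

The next lemma is a uniform version of the usual facts about Cohen forcing.

\begin{lemma}\label{generic}
Let $(H^z)_{z\in2^\w}$ be tables such that each set $\{(z,\xi)\mid\xi\in H^z_j\}$ is Borel. Then the forcing relations of $H^z$ are Borel in $z$. Moreover, there are dense open sets $D^z_n$, $n\in\w$, depending on $z$ in a Borel way, such that the set $G^z$ of sequences meeting all of them has the following properties:
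\begin{enumerate}[nolistsep]
\item $G^z$ is closed under changing finitely many entries;
\item for $\xi\in G^z$ and $j\in M\cup\{\star\}$, we have $\xi\in H^z_j$ if and only if $s\Vdash j$ for some initial segment $s$ of $\xi$, and $\xi\notin H^z_j$ if and only if $s\Vdash\neg j$ for some initial segment $s$ of $\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a Borel set $B\subseteq2^\w\times Y$, the relation ``$s$ forces $B_z$'' is Borel in $z$ by the Montgomery--Novikov theorem \cite[16.1]{Kechris}. Call $B$ \emph{good} if there are countably many dense open sets, Borel in $z$, such that any $\xi$ meeting them has an initial segment that forces whichever of $B_z$ and $Y\setminus B_z$ contains $\xi$.

Products of a Borel set with a basic open set are good, and complements of good sets are good. For a union $B=\bigcup_nB^n$ of good sets, take all the dense open sets for the $B^n$, and add the set of strings that force $Y\setminus B_z$ or force some $B^n_z$. This set is dense open by the Baire property. If $\xi\notin B_z$, no initial segment of $\xi$ forces any $B^n_z$, so one of them forces $Y\setminus B_z$. Hence every Borel set is good.

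Two comparable strings cannot force complementary sets, so item 2 follows. For item 1, add, for each dense open set $D$ already chosen and each string $t$, the dense open set $\{s\mid|s|\geq|t|\text{ and }t*s\in D\}$.
\end{proof}

\begin{lemma}\label{ladder}
Let $f:\PP(M)\to\PP(M)$ be Borel. Let $\iota:P^\w\to\PP(M)$ be continuous when $P$ carries the topology of upward closed sets. Let $H$ be a table with $H_j=\{\xi\mid j\in f(\iota(\xi))\}$ for all $j\in M$. If $H$ has no ladder, then $\tau=e'\circ f\circ e$ for some continuous functions $e$ and $e'$.
\end{lemma}

\begin{proof}
Call a relation $s\ll^\eps s'$ an \emph{$\eps$-pair above $\sigma$} if both $s$ and $s'$ extend $\sigma$.

\begin{claim}
There is a string $\sigma$ above which there is no pair of either sign.
\end{claim}

\begin{claimproof}
Suppose not, and choose $\sigma_0$ with $\sigma_0\Vdash\star$ or $\sigma_0\Vdash\neg\star$. Either there is a $+$-pair above every extension of $\sigma_0$, or some extension $\sigma_1$ has none above it. In the second case there is a $-$-pair above every extension of $\sigma_1$. So, in both cases, there are a sign $\eps$ and an extension $\sigma_1$ of $\sigma_0$ with an $\eps$-pair above each of its extensions.

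By definition, $s\ll^\eps s'$ implies $st\ll^\eps s't$ for every string $t$. Given a chain $s_0\ll^\eps\dots\ll^\eps s_i$ of extensions of $\sigma_1$, choose a pair $s_it\ll^\eps s_it'$. Then $s_0t\ll^\eps\dots\ll^\eps s_it\ll^\eps s_it'$ is a longer chain. Starting from the single string $\sigma_1$, three such steps produce a ladder, a contradiction.
\end{claimproof}

Take $D_n$ and $G$ from Lemma \ref{generic}, applied to the constant family $H$. We construct nonempty strings $t^0_i\leq t^1_i$ for $i\in\w$. For $v\in2^i$, write $\sigma_v=\sigma\,t_0^{v(0)}\cdots t_{i-1}^{v(i-1)}$. At stage $i$ we require that:
\begin{enumerate}[nolistsep,label=(\alph*)]
\item for all $v,v'\in2^i$ and $k<2$, there is $j^k_{v,v'}\in M$ such that $\sigma_vt^k_i\Vdash j^k_{v,v'}$ and $\sigma_{v'}t^{1-k}_i\Vdash\neg j^k_{v,v'}$;
\item $\sigma_vt^k_i\in D_i$ for all $v\in2^i$ and $k<2$.
\end{enumerate}
There are finitely many requirements, and each persists when the strings are extended. We meet them one at a time, extending a current pair $t^0\leq t^1$ that starts as two equal nonempty strings.

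For (a) with $k=0$, the relation $\sigma_vt^0\ll^+\sigma_{v'}t^1$ fails. Take witnesses $j$ and $t\leq t'$, and pass to $t^0t\leq t^1t'$. For (a) with $k=1$, the relation $\sigma_vt^1\ll^-\sigma_{v'}t^0$ fails. Take witnesses $j$ and $t\geq t'$, and pass to $t^0t'\leq t^1t$. For (b), append the same suitable string to $t^0$ and $t^1$.

For $a\subseteq\w$, let $\xi_a=\sigma\,t_0^{a(0)}t_1^{a(1)}\cdots$. By (b), $\xi_a\in G$. Each entry of $\xi_a$ is an increasing function of one bit of $a$, so $e(a)=\iota(\xi_a)$ is Scott continuous. Consider the open sets
$$U^k_i=\bigcup_{v\in2^i}\ \bigcap_{v'\in2^i}\OO_{\{j^k_{v,v'}\}}.$$
If $a(i)=k$, then (a) with $v=a\res i$ gives $f(e(a))\in U^k_i$. If $a(i)\neq k$, then (a) with $v'=a\res i$ gives $f(e(a))\notin U^k_i$. So the continuous function
$$e'(c)=\{2i\mid c\in U^1_i\}\cup\{2i+1\mid c\in U^0_i\}$$
satisfies $e'\circ f\circ e=\tau$.
\end{proof}

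\subsection{The dichotomy}

\begin{theorem}\label{dichotomy}
Let $\alpha<\w_1$, and let $\F$ be a class of $\bS^0_\alpha$-measurable functions $\Pw\to\Pw$ that contains the continuous functions and is closed under composition.
\begin{enumerate}[nolistsep]
\item If $\tau\in\F$, then $\F$ contains every function of finite rank, and $\leq_\F$ semi-well-orders $\Bor$.
\item If $\tau\notin\F$, then every $\bS^1_2$ quasi-order is realized in $(\Bor,\leq_\F)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Item 1 is Proposition \ref{good}. Assume that $\tau\notin\F$, identify $\Pw$ with $\PP(M)$, and let $R$ be a $\bS^1_2$ quasi-order on $2^\w$.

\medskip\noindent\textbf{The support.}
For $p\in(2^\w)^\w$, $z\in2^\w$ and $\xi\in Y$, put
$$\langle p,z,\xi\rangle=\Big(\big(\tau(p_i)\big)_{i\in\w},\ \tau(z),\ \big(\{q\in P\mid q\leq\xi(n)\}\big)_{n\in\w}\Big)\in\PP(M).$$
This map is continuous and injective, so its range $\Ss$ is Borel and its inverse is Borel. Since the range of $\tau$ is an antichain,
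\begin{equation}\label{inclusion}
\langle p,z,\xi\rangle\subseteq\langle p',z',\xi'\rangle\iff p=p',\ z=z'\text{ and }\xi\leq\xi'.
\end{equation}
For fixed $p$ and $z$, the map $\xi\mapsto\langle p,z,\xi\rangle$ is continuous in the sense of Lemma \ref{ladder}. Let $p^\circ=(\emptyset,\emptyset,\dots)$.

\medskip\noindent\textbf{The diagonalization.}
For $f\in\F$, let $W_f\subseteq2^\w\times Y\times(M\cup\{\star\})$ be the set of triples $(z,\xi,j)$ such that either $j\in f\langle p^\circ,z,\xi\rangle$, or $j=\star$ and $f\langle p^\circ,z,\xi\rangle\in\Ss$. As $\Ss$ is a fixed Borel set and every $f\in\F$ is $\bS^0_\alpha$-measurable, all the $W_f$ belong to a single class $\bS^0_\beta$.

Take a $\bS^0_\beta$-set $U$ whose sections $U_z$, $z\in2^\w$, are all the $\bS^0_\beta$-subsets of $2^\w\times Y\times(M\cup\{\star\})$ \cite[22.3]{Kechris}. Define tables by
$$H^z_j=\{\xi\mid(z,\xi,j)\in U_z\}.$$
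Let $D^z_n$ and $G^z$ be given by Lemma \ref{generic}. Let $\ell(z)$ be the least length of a ladder for $H^z$, or $0$ if there is none. The function $\ell$ is Borel.

\begin{claim}\label{theta}
There is a Borel map $(z,\xi)\mapsto\theta_z(\xi)\in2^\w$ such that:
\begin{enumerate}[nolistsep]
\item $\theta_z(\xi)=\theta_z(\xi')$ if $\xi\leq\xi'$, or if $\xi$ and $\xi'$ differ in finitely many entries;
\item $\theta_z$ maps $G^z$ onto $2^\w$.
\end{enumerate}
\end{claim}

\begin{claimproof}
Choose vertices $r_0,r_1,\dots$ of $P$ with $\dist(r_0,r_i)\geq i$. For each $z$ we build a sequence $\xi^z\in Y$ and positions $0=n_0<n_1<\cdots$. A \emph{variant} of $\xi^z$, or of an initial segment of it, is obtained by replacing its entry at $n_i$ with $r_i$, for some set of indices $i$.

Given $\xi^z\res n_i$, put $\xi^z(n_i)=r_0$. Then append the first string, in a fixed enumeration, that brings all of the finitely many variants into $D^z_i$. Let $n_{i+1}$ be the length reached. The $n_i$ are Borel functions of $z$, and every variant of $\xi^z$ belongs to $G^z$.

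Partition $\w$ into infinite sets $I_0,I_1,\dots$, and put
$$\theta_z(\xi)=\Big\{k\ \Big|\ \sup_{i\in I_k}\dist\big(r_0,\xi(n_i)\big)=\infty\Big\}.$$
Item 1 holds because comparable vertices are at distance at most 1. Given $b\subseteq\w$, the variant that has $r_i$ at $n_i$ exactly for $i\in\bigcup_{k\in b}I_k$, and $r_0$ at the other $n_i$, is sent to $b$.
\end{claimproof}

\noindent\textbf{The sets.}
Choose a Borel set $Q\subseteq(2^\w)^4$ such that
$$x\mathrel{R}y\iff\exists c\neq\emptyset\ \forall b\ (x,y,c,b)\in Q.$$
Given $x\in2^\w$ and $p\in(2^\w)^\w$, write $p=(c_0,w_1,c_1,w_2,\dots)$ and $w_0=x$. If there is a least $k$ with $c_k=\emptyset$, and if $(w_{i+1},w_i,c_i,b)\in Q$ for all $i<k$, put
$$\Pi_x(p,b)=\{\pi(w_k\res n,b\res n)\mid n\in\w\}.$$
In all other cases put $\Pi_x(p,b)=\emptyset$. In particular $\Pi_x(p^\circ,b)=\{\pi(x\res n,b\res n)\mid n\in\w\}$. We define a Borel family by
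$$\B_x=\big\{\langle p,z,\xi\rangle\ \big|\ \xi(\ell(z))\text{ is }\Pi_x(p,\theta_z(\xi))\text{-marked}\big\}.$$

\begin{claim}
If $x\mathrel{R}y$, then $\B_x\leq_w\B_y$.
\end{claim}

\begin{claimproof}
Choose $c\neq\emptyset$ with $(x,y,c,b)\in Q$ for all $b$. Then $\Pi_y((c,x)p,b)=\Pi_x(p,b)$ for all $p$ and $b$. Consider the map that inserts $\tau(c),\tau(x)$ at the front of the first component of a point of $\PP(M)$. It is continuous, it sends $\langle p,z,\xi\rangle$ to $\langle(c,x)p,z,\xi\rangle$, and it sends points outside $\Ss$ to points outside $\Ss$. So it reduces $\B_x$ to $\B_y$.
\end{claimproof}

For the converse, let $f\in\F$ satisfy $f^{-1}[\B_y]=\B_x$. Choose $z$ with $U_z=W_f$, and write $h(\xi)=f\langle p^\circ,z,\xi\rangle$, $G=G^z$ and $\ell=\ell(z)$. Then
$$H^z_j=\{\xi\mid j\in h(\xi)\}\quad\text{for }j\in M,\qquad H^z_\star=h^{-1}[\Ss].$$
Since $\tau\notin\F$, Lemma \ref{ladder} shows that $H^z$ has a ladder. Fix one of length $\ell$, with sign $\eps$ and strings $s_0,\dots,s_3$. For $\xi,\xi'\in G$ and $i<3$, we have
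\begin{equation}\label{sandwich}
\xi\leq^\eps\xi'\ \Longrightarrow\ h(s_i*\xi)\subseteq h(s_{i+1}*\xi').
\end{equation}
Indeed, suppose that $j$ belongs to the first set and not to the second. By Lemma \ref{generic}, long enough initial segments $s_it$ and $s_{i+1}t'$ of the two sequences satisfy $s_it\Vdash j$ and $s_{i+1}t'\Vdash\neg j$, with $t\leq^\eps t'$. This contradicts $s_i\ll^\eps s_{i+1}$.

Take any $\xi\in G$ and change its entry at $\ell$ to a $\Pi_x(p^\circ,\theta_z(\xi))$-marked vertex. Then $h(s_0*\xi)\in\B_y\subseteq\Ss$, so $s_0\not\Vdash\neg\star$. By the definition of a ladder, $s_i\Vdash\star$ for all $i$. Hence, for all $\xi\in G$ and $i\leq3$, we may write
$$h(s_i*\xi)=\langle p_{i,\xi},z_{i,\xi},\eta_{i,\xi}\rangle.$$

\begin{claim}\label{constant}
The pair $(p_{i,\xi},z_{i,\xi})$ has a constant value $(p',z')$. The set $\theta_{z'}(\eta_{i,\xi})$ does not depend on $i$, and is unaffected by changing finitely many entries of $\xi$.
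\end{claim}

\begin{claimproof}
Let $\Theta(i,\xi)=(p_{i,\xi},z_{i,\xi},\theta_{z_{i,\xi}}(\eta_{i,\xi}))$. By \eqref{sandwich}, \eqref{inclusion} and Claim \ref{theta}, we have $\Theta(i,\xi)=\Theta(i+1,\xi')$ whenever $\xi\leq^\eps\xi'$ in $G$. Taking $\xi=\xi'$ shows that $\Theta$ does not depend on $i$. So it takes equal values on comparable elements of $G$. As $P$ is connected and $G$ is closed under finite changes, $\Theta$ is invariant under finite changes.

Now let $\xi,\xi'\in G$, and let $j\in M$ be an index of one of the first two components of $\PP(M)$, with $j\in h(s_0*\xi)$. Some initial segment $s_0t$ of $s_0*\xi$ satisfies $s_0t\Vdash j$. Hence $j\in h((s_0t)*\xi')$, and by invariance $j\in h(s_0*\xi')$. By symmetry, the first two components of $h(s_0*\xi)$ and $h(s_0*\xi')$ coincide.
\end{claimproof}

Fix $b\in2^\w$ and choose $\xi\in G$ with $\theta_z(\xi)=b$. For $q\in P$, let $\xi_q$ be $\xi$ with its entry at $\ell$ replaced by $q$. Put
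$$g_i(q)=\eta_{i,\xi_q}(\ell(z')),\qquad b'=\theta_{z'}(\eta_{i,\xi_q}).$$
By Claim \ref{constant}, $b'$ depends neither on $i$ nor on $q$. The sequence $s_i*\xi_q$ has entry $q$ at $\ell$, and $\theta_z$ sends it to $b$. Therefore
\begin{align*}
q\text{ is }\Pi_x(p^\circ,b)\text{-marked}&\iff\langle p^\circ,z,s_i*\xi_q\rangle\in\B_x\\
&\iff\langle p',z',\eta_{i,\xi_q}\rangle\in\B_y\\
&\iff g_i(q)\text{ is }\Pi_y(p',b')\text{-marked}.
\end{align*}
By \eqref{sandwich} and \eqref{inclusion}, $q\leq^\eps q'$ implies $g_i(q)\leq g_{i+1}(q')$. So Lemma \ref{crowns} gives
$$\{\pi(x\res n,b\res n)\mid n\in\w\}\subseteq\Pi_y(p',b').$$
Write $p'=(c_0,w_1,c_1,\dots)$ and $w_0=y$. The inclusion shows that there is a least $k$ with $c_k=\emptyset$, that $w_k=x$ and $b'=b$, and that $(w_{i+1},w_i,c_i,b)\in Q$ for all $i<k$.

The sequence $p'$ does not depend on $b$, and $b$ was arbitrary. Hence $w_{i+1}\mathrel{R}w_i$ for all $i<k$, and so $x\mathrel{R}y$. Thus $(\B_x)$ realizes $R$ in $(\Bor,\leq_\F)$.
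\end{proof}

The following corollary answers Question 2 of \cite{DV}, where $\mathsf{D}_\w$ is denoted by $\F_0$.

\begin{corollary}
Let $\F\subseteq\mathsf{D}_\w$ contain the continuous functions. Then $\leq_\F$ is a well-quasi-order on $\Bor$ if and only if it is transitive on $\Bor$ and $\tau$ is a finite composition of members of $\F$.
\end{corollary}

\begin{proof}
If $\leq_\F$ is transitive on $\Bor$, closing $\F$ under composition does not change it there. This closure is contained in $\mathsf{D}_\w$, so it consists of $\bS^0_\w$-measurable functions and Theorem \ref{dichotomy} applies.
\end{proof}

The case $k=3$ of the next corollary answers the question of \cite{MSS} for the Scott domain. It shows that their index $\w$ is optimal for $\Pw$.

\begin{corollary}
Every $\bS^1_2$ quasi-order is realized in $(\Bor,\leq_\F)$ for each of the following classes $\F$:
\begin{enumerate}[nolistsep]
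\item $\mathsf{D}_k$, for $1\leq k<\w$;
\item for a fixed $\alpha<\w_1$, the functions that are continuous on each piece of some countable partition of $\Pw$ into $\bS^0_\alpha$-sets.
\end{enumerate}
\end{corollary}

\begin{proof}
These classes satisfy the hypotheses of Theorem \ref{dichotomy}, so it suffices to show that they omit $\tau$. Members of $\mathsf{D}_k$ are $\bS^0_k$-measurable. Some functions of finite rank are not, as the Borel hierarchy does not collapse. So $\tau\notin\mathsf{D}_k$ by Proposition \ref{good}.

In a countable Borel partition of $\Pw$, one piece is nonmeager in $2^\w$. It therefore contains two sets that differ by exactly one element. On this piece $\tau$ is not increasing, hence not continuous.
\end{proof}

The bound on the rank in Theorem \ref{dichotomy} cannot be dropped. The functions that are continuous on each piece of some countable Borel partition form a class that omits $\tau$, yet makes all Borel sets other than $\emptyset$ and $\Pw$ equivalent.

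\section{Open questions}

The sets $\B_x$ of Section 7 are defined by diagonalization, and we made no attempt to minimize their Borel rank. For continuous reductions, Theorems \ref{analytic} and \ref{sigma12} give the exact thresholds.

\begin{question}
For $2\leq k<\w$, at which level of the Borel and difference hierarchies does $\leq_{\mathsf{D}_k}$ stop being a well-quasi-order on $\Pw$?
\end{question}

The question of \cite{MSS} also concerns the Hilbert cube. Our argument relies on the specialization order of $\Pw$ and does not cover that space.

\begin{question}
Is there an analogue of Theorem \ref{dichotomy} for $[0,1]^\w$?
\end{question}

Finally, we do not settle Questions 1 and 3 of \cite{DV}. Concerning the first, Theorem \ref{analytic} identifies the Wadge order on the $\bD^0_2$-degrees up to mutual embeddability, but not up to isomorphism. The third asks for a characterization of the quasi-Polish spaces whose Wadge order is a well-quasi-order on the Borel sets. Theorem \ref{sigma12} suggests a companion problem.

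\begin{question}
In which quasi-Polish spaces is every $\bS^1_2$ quasi-order realized in the Wadge order on the Borel sets?
\end{question}

\end{document}
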